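\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of Kesten's theorem for Invariant Random Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ab\'{e}rt, Glasner and Vir\'{a}g proved that an invariant random subgroup $H$
of $\Gamma$ is almost surely amenable exactly when the random walks on
$\Gamma$ and $\Gamma/H$ almost surely have the same spectral radius.

We give a short proof that involves no counting of walks. We split the energy
of a function on $\Gamma$ into the part between cosets and the part inside
cosets, and take the expectation over $H$. The proof applies to every
symmetric generating measure on a countable group.

The same estimate gives a sharp inequality between the two spectral radii, and
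recovers Fr\k{a}czyk's theorem on uniformly recurrent subgroups.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a countable group. By a \emph{step distribution} we mean a
symmetric probability measure $\mu$ on $\Gamma$ whose support generates
$\Gamma$. For a subgroup $H$, write $\Gamma/H$ for the set of right cosets
$Hx$, on which $\Gamma$ acts from the right. The \emph{spectral radius}
$\rho(\Gamma/H)$ is the norm of the Markov operator
\[
(Mf)(C)=\sum_{g\in\Gamma}\mu(g)f(Cg)
\]
on $\ell^{2}(\Gamma/H)$. Taking $H=1$ defines $\rho(\Gamma)$. When $\mu$ is
uniform on a finite symmetric generating set $S$, these are the spectral radii
of the Schreier graph $\mathrm{Sch}(\Gamma/H,S)$ and the Cayley graph
$\mathrm{Cay}(\Gamma,S)$.

One always has $\rho(\Gamma/H)\geq\rho(\Gamma)$. Kesten \cite{kesten1,kesten2}
showed that for normal $H$, equality characterizes amenability of $H$. For
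general subgroups it does not. Ab\'{e}rt, Glasner and Vir\'{a}g \cite{agv}
discovered that normality in distribution is enough.

\begin{definition}
A random subgroup $H$ of $\Gamma$ is an \emph{invariant random subgroup} (IRS)
if $H^{x}=x^{-1}Hx$ has the same law as $H$ for every $x\in\Gamma$.
\end{definition}

Our purpose is to give a simple proof of their theorem.

\begin{theorem}
[Ab\'{e}rt--Glasner--Vir\'{a}g]\label{main}Let $\mu$ be a step distribution on
a countable group $\Gamma$, and let $H$ be an IRS of $\Gamma$. The following
conditions are equivalent:\newline1) $\rho(\Gamma/H)=\rho(\Gamma)$ almost
surely;\newline2) $H$ is almost surely amenable.
\end{theorem}

The main theorem of \cite{agv} is the case where $\mu$ is uniform on a finite
set. Finiteness plays no role below.

We deduce Theorem \ref{main} from an inequality. For a subgroup $K\leq\Gamma$,
define its \emph{inner gap}
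\[
\kappa(K)=\inf_{\psi\in\ell^{2}(K),\ \Vert\psi\Vert=1}\ \frac{1}{2}
\sum_{k,g\in K}\mu(g)\left(  \psi(k)-\psi(kg)\right)  ^{2}.
\]
This is the spectral gap of the walk on $K$ that ignores all steps not
belonging to $K$.

\begin{theorem}
\label{gap}For every step distribution on $\Gamma$ and every IRS $H$ of
$\Gamma$,
\[
\mathbf{E}\,\rho(\Gamma/H)\geq\rho(\Gamma)+\mathbf{E}\,\kappa(H).
\]
\end{theorem}

If $\mu$ has full support, then $\kappa$ vanishes precisely on the amenable
subgroups, and one can always pass to such a $\mu$. So the hard implication of
Theorem \ref{main} follows at once. The only fact about amenability that we
use is its description by almost invariant vectors. In particular, we assume
neither Kesten's theorem nor any result of \cite{agv}.\bigskip

\noindent\textbf{Earlier proofs and related ideas.} The proof in \cite{agv}
compares the numbers of closed walks in the Cayley and Schreier graphs. It
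sorts walks into classes by resampling the steps that stay in a coset, bounds
the proportion of closed walks in each class, and shows that a random closed
walk makes linearly many useful steps. Fr\k{a}czyk \cite{fraczyk} streamlined
this count into an inequality valid for every subgroup, in which the
conjugates of $H$ are weighted by the occupation measures of long closed
walks. He used it to treat uniformly recurrent subgroups. The related theorem
that infinite unimodular Ramanujan graphs are trees is proved in \cite{agv2},
and by means of nonbacktracking walks in \cite{lyonsperes}.

We keep two ideas from \cite{agv}: the gain comes from steps that stay in a
coset, and one must allow longer steps in order to see all of $H$. In place of
the count, we push a function down to $\Gamma/H$ by taking its $\ell^{2}$ norm
on each coset. This operation is well known. It underlies Herz's majorization
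principle \cite{herz}, and it was used for Riemannian coverings by Ballmann,
Matthiesen and Polymerakis \cite{bmp} and for Riemannian submersions by
Bordoni (see \cite[Section 3]{polymerakis}). The closest precedent for our
Lemma \ref{split} is due to Polymerakis \cite{polymerakis}. He splits the
energy on a submersion into horizontal and vertical parts, and bounds the
bottom of the spectrum from below in terms of the base and the worst fibre.

For an IRS the worst fibre may give nothing. The point of the present proof is
to keep the contribution of each fibre with its weight. For a test function
chosen independently of $H$, invariance then computes the expected total
exactly. We have not found this argument in the literature.

\section{Preliminaries}

This section collects the standard facts we need. All functions are real
valued. We write $\rho_{\mu}$, $\kappa_{\mu}$ and $M_{\mu}$ when the step
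distribution has to be specified.\bigskip

Let $X=\Gamma/H$, where $H$ may be trivial. The operator $M$ is a self-adjoint
contraction of $\ell^{2}(X)$, and $|\langle Mf,f\rangle|\leq\langle
M|f|,|f|\rangle$. Therefore
\begin{equation}
\rho(X)=\sup_{\Vert f\Vert=1}\langle Mf,f\rangle=\max\mathrm{spec}(M).\tag{Rho}
\end{equation}
The \emph{energy} of $f\in\ell^{2}(X)$ is
\[
D(f)=\frac{1}{2}\sum_{x\in X}\sum_{g\in\Gamma}\mu(g)\left(  f(x)-f(xg)\right)
^{2}=\Vert f\Vert^{2}-\langle Mf,f\rangle,
\]
so $D(f)\geq1-\rho(X)$ for every unit vector $f$.

For a function $\psi$ on a group, put $(R_{g}\psi)(k)=\psi(kg)$. We use
amenability in the following form, the Hulanicki--Reiter criterion
\cite[Theorem G.3.2]{bhv}: \emph{a countable group $K$ is amenable if and only
if there are unit vectors $\psi_{n}\in\ell^{2}(K)$ such that $\Vert\psi
_{n}-R_{g}\psi_{n}\Vert\rightarrow0$ for every $g\in K$.} Such a sequence is
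called \emph{almost invariant}. The first lemma is the usual way of deriving
Kesten's amenability criterion from this.

\begin{lemma}
\label{zero}Suppose that $\mu(g)>0$ for all $g\in\Gamma$. Then a subgroup $K$
is amenable if and only if $\kappa(K)=0$.
\end{lemma}

\noindent\textbf{Proof. }By definition, $\kappa(K)=0$ means that
\[
\sum_{g\in K}\mu(g)\Vert\psi_{n}-R_{g}\psi_{n}\Vert^{2}\rightarrow0
\]
for some unit vectors $\psi_{n}\in\ell^{2}(K)$. The weights are positive and
summable and the norms are at most $2$, so this holds exactly when $\psi_{n}$
is almost invariant. $\square$

\begin{lemma}
\label{full}For every step distribution $\mu$ there is a step distribution
$\nu$, positive on all of $\Gamma$, such that for every subgroup $H$,
\[
\rho_{\nu}(\Gamma/H)=\frac{1}{2-\rho_{\mu}(\Gamma/H)}.
\]
\end{lemma}

\noindent\textbf{Proof. }Take $\nu=\sum_{k\geq0}2^{-k-1}\mu^{\ast k}$. It is
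symmetric, and it is positive everywhere because the support of $\mu$
generates $\Gamma$. We have $M_{\nu}=\sum_{k\geq0}2^{-k-1}M_{\mu}^{k}
=(2-M_{\mu})^{-1}$. Since $1/(2-t)$ is increasing on $[-1,1]$, the claim
follows from (Rho) and the spectral mapping theorem. $\square$\bigskip

We finish with measurability. A random subgroup is a Borel random element of
the compact space $\mathrm{Sub}_{\Gamma}\subseteq\{0,1\}^{\Gamma}$ of
subgroups of $\Gamma$. The function $H\mapsto\rho(\Gamma/H)$ is Borel, by the
return probability formula $\rho(\Gamma/H)=\lim_{n}\mu^{\ast2n}(H)^{1/2n}$
(see \cite{woess}). Decomposing $\Gamma$ into the cosets $xK$ shows that
$\kappa(K)$ is also the infimum of $\frac{1}{2}\sum_{g\in K}\mu(g)\Vert
f-R_{g}f\Vert^{2}$ over unit vectors $f\in\ell^{2}(\Gamma)$. Hence
$|\kappa(K)-\kappa(L)|\leq2\mu(K\triangle L)$, and $\kappa$ is continuous on
$\mathrm{Sub}_{\Gamma}$.

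\section{Energy on cosets and spectral radius}

Here we prove Theorems \ref{main} and \ref{gap}. We begin with the easy
implication, which goes back to Kesten. We include the classical proof by
inducing almost invariant vectors.

\begin{lemma}
\label{lift}If $H\leq\Gamma$ is amenable, then $\rho(\Gamma/H)\leq\rho
(\Gamma)$.
\end{lemma}

\noindent\textbf{Proof. }Let $\psi_{n}\in\ell^{2}(H)$ be almost invariant, and
let $\varphi\in\ell^{2}(\Gamma/H)$ be a unit vector. Choose a representative
$t_{C}$ of each coset $C$, and define unit vectors $f_{n}\in\ell^{2}(\Gamma)$
by $f_{n}(ht_{C})=\psi_{n}(h)\varphi(C)$ for $h\in H$. With $c(C,g)=t_{C}
\,g\,t_{Cg}^{-1}\in H$, we have
\[
\rho(\Gamma)\geq\langle Mf_{n},f_{n}\rangle=\sum_{C,g}\mu(g)\,\varphi
(C)\varphi(Cg)\,\langle\psi_{n},R_{c(C,g)}\psi_{n}\rangle.
\]
Each inner product in the sum lies in $[-1,1]$ and tends to $1$. Also
$\sum_{C,g}\mu(g)|\varphi(C)\varphi(Cg)|\leq1$. By dominated convergence the
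sum tends to $\langle M\varphi,\varphi\rangle$. Now apply (Rho).
$\square$\bigskip

The next lemma is the heart of the proof. It concerns a single, arbitrary
subgroup.

\begin{lemma}
\label{split}For every subgroup $H\leq\Gamma$ and every unit vector $f\in
\ell^{2}(\Gamma)$,
\[
\rho(\Gamma/H)\geq\langle Mf,f\rangle+\sum_{x\in\Gamma}\kappa(H^{x})f(x)^{2}.
\]
In particular, $\rho(\Gamma/H)\geq\rho(\Gamma)$.
\end{lemma}

\noindent\textbf{Proof. }For $C\in\Gamma/H$ and $g\in\Gamma$, put
\[
F(C)=\Big(\sum_{x\in C}f(x)^{2}\Big)^{1/2},\qquad e(C,g)=\frac{1}{2}\sum_{x\in
C}\left(  f(x)-f(xg)\right)  ^{2}.
\]
Then $F$ is a unit vector in $\ell^{2}(\Gamma/H)$, and $D(f)=\sum_{C,g}
\mu(g)e(C,g)$. We split this sum according to whether $g$ moves $C$.

\emph{Steps between cosets.} The functions $x\mapsto f(x)$ and $x\mapsto
f(xg)$ have norms $F(C)$ and $F(Cg)$ in $\ell^{2}(C)$. By the triangle
inequality, $e(C,g)\geq\frac{1}{2}(F(C)-F(Cg))^{2}$. Pairs with $Cg=C$
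contribute nothing to $D(F)$, so
\begin{equation}
\sum_{(C,g):\,Cg\neq C}\mu(g)e(C,g)\geq D(F)\geq1-\rho(\Gamma/H).\tag{A}
\end{equation}

\emph{Steps inside a coset.} Fix $C=Hy$. Its stabilizer $K=\{g\mid Cg=C\}$
equals $H^{x}$ for every $x\in C$, and $C=yK$. The definition of $\kappa(K)$,
applied to $\psi(k)=f(yk)$, gives
\begin{equation}
\sum_{g:\,Cg=C}\mu(g)e(C,g)\geq\kappa(K)\Vert\psi\Vert^{2}=\sum_{x\in C}
\kappa(H^{x})f(x)^{2}.\tag{B}
\end{equation}

Sum (B) over $C$ and add (A). The left sides add up to $D(f)=1-\langle
Mf,f\rangle$, which proves the inequality. The last claim follows from
$\kappa\geq0$ and (Rho). $\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{gap}. }Fix a unit vector $f\in\ell
^{2}(\Gamma)$ and take expectations in Lemma \ref{split}. By invariance,
$\mathbf{E}\,\kappa(H^{x})=\mathbf{E}\,\kappa(H)$ for every $x$. Since
$\sum_{x}f(x)^{2}=1$, we obtain
\[
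\mathbf{E}\,\rho(\Gamma/H)\geq\langle Mf,f\rangle+\mathbf{E}\,\kappa(H).
\]
Take the supremum over $f$. $\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{main}. }Lemmas \ref{lift} and
\ref{split} show that 2) implies 1).

Assume 1), and let $\nu$ be as in Lemma \ref{full}. Then $\rho_{\nu}
(\Gamma/H)=\rho_{\nu}(\Gamma)$ almost surely. Theorem \ref{gap}, applied to
$\nu$, forces $\kappa_{\nu}(H)=0$ almost surely. By Lemma \ref{zero}, $H$ is
almost surely amenable. $\square$\bigskip

Note that the event $\rho(\Gamma/H)=\rho(\Gamma)$ is conjugation invariant. If
it has positive probability, conditioning on it gives another IRS. So Theorem
\ref{main} also shows that $\rho(\Gamma/H)>\rho(\Gamma)$ almost surely on the
event that $H$ is nonamenable.

Theorem \ref{gap} is sharp. Let $\Gamma=A\times B$ and $H=A$, and let
$\mu=(\alpha+\beta)/2$ for step distributions $\alpha$ on $A$ and $\beta$ on
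$B$. Writing $a=\rho_{\alpha}(A)$ and $b=\rho_{\beta}(B)$, we have
$\rho(\Gamma/H)=(1+b)/2$, $\rho(\Gamma)=(a+b)/2$ and $\kappa(H)=(1-a)/2$, so
equality holds.

\section{Uniformly recurrent subgroups}

This section is not needed for Theorem \ref{main}. It shows that Lemma
\ref{split} also gives the topological counterpart, proved in \cite{fraczyk}
for finite generating sets. A subgroup $H$ is \emph{uniformly recurrent} if
the closure of its conjugacy class in $\mathrm{Sub}_{\Gamma}$ has no nonempty
proper closed subset that is invariant under conjugation.

\begin{theorem}
[Fr\k{a}czyk]Let $\mu$ be a step distribution on $\Gamma$, and let $H$ be a
uniformly recurrent subgroup. Then $\rho(\Gamma/H)=\rho(\Gamma)$ if and only
if $H$ is amenable.
\end{theorem}

\noindent\textbf{Proof. }If $H$ is amenable, use Lemmas \ref{lift} and
\ref{split}. Conversely, suppose that $\rho(\Gamma/H)=\rho(\Gamma)$. By Lemma
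\ref{full} we may assume that $\mu$ has full support. Lemma \ref{split} gives
\[
\rho(\Gamma/H)\geq\rho(\Gamma)+\inf_{x\in\Gamma}\kappa(H^{x}),
\]
so the infimum is $0$. As $\kappa$ is continuous, it vanishes somewhere on the
compact closure $Y$ of the conjugacy class of $H$. By Lemma \ref{zero}, the
zeros of $\kappa$ in $Y$ are the amenable members of $Y$. They therefore form
a nonempty closed invariant set, which must be all of $Y$. $\square$

\end{document}
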